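\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\bigskip\noindent{\bf #1}}

\newenvironment{Definition}{\par\bigskip\noindent{\bf Definition.}}{\par\bigskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\title{The Limit Spectral Graph for Boundary Value Problems of Arbitrary Order
With Rational Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boundary value problems for linear differential systems with rational
coefficients and a large parameter $k$ are considered. It is proved that the
eigenvalue counting measure, divided by $k$, has a limit as $k\to\infty$ outside
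a set of density zero, and that this limit is carried by a graph of analytic
arcs. The arcs and the density on them are expressed through abelian integrals.
The order of the system, its turning points and the linear boundary conditions
are arbitrary. The set of density zero cannot be dispensed with.
\end{abstract}

The subject of this paper is the behaviour, as $k\to+\infty$, of the eigenvalues
$\lambda$ of the problem
\begin{gather}
\label{sys}
Y'(z)=A(z,\lambda,k)Y(z),\qquad A=kA_0+A_1+\dots+k^{1-J}A_J,\\
\label{bc}
M_a(\lambda,k)Y(a)+M_b(\lambda,k)Y(b)=0 .
\end{gather}
All matrices are $n\times n$, and $\lambda$ ranges over a domain $G\subset\CC$.
The entries of $A_j(z,\lambda)$ are rational in $z$: their numerators and their
common denominator $q(z,\lambda)$ are polynomials in $z$ with coefficients
holomorphic in $G$. The matrices $M_a$, $M_b$ are polynomials in $k$ and $1/k$
with coefficients holomorphic in $G$. Solutions are continued along a fixed path
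$\ell$ from $a$ to $b$, possibly closed, on which $q\ne0$ for all $\lambda\in G$.
If $W$ is the transfer matrix, $Y(b)=WY(a)$, then the eigenvalues are the zeros,
with multiplicities, of the characteristic determinant
\[
\Delta(\lambda,k)=\det(M_a+M_bW).
\]

Either end may also be infinite. If the path ends with a ray going to
$e^{i\varphi}\infty$, we require that a substitution
$x=(e^{-i\varphi}z)^{m_0}$, $Y=\operatorname{diag}(x^{m_1},\dots,x^{m_n})Z$, with
real $m_j$ and $m_0>0$, bring \eqref{sys} to the form
\begin{equation}
\label{inf}
dZ/dx=k\bigl(A_\infty(\lambda)+o(1)\bigr)Z,\qquad |x|\to\infty,
\end{equation}
where $A_\infty(\lambda)$ has no eigenvalues on the imaginary axis. The remainder
is to be uniform for $|\arg x|\le\pi$, $|k|\ge1$ and $\lambda$ in compact sets.
The boundary condition at such an end is $Z\to0$ as $x\to+\infty$. It amounts to
as many linear conditions as $A_\infty$ has eigenvalues in the right half-plane,
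and the two ends together must supply $n$ conditions. The determinant is then
defined locally in $\lambda$, up to a factor without zeros (Step~5 below).

We always assume that for some $k>1$ some point of $G$ is not an eigenvalue.
Nothing else is assumed. In particular, $A_0$ may have multiple eigenvalues and
Jordan blocks for all $z$.

For the equation $y''=k^2P(z,\lambda)y$ with a polynomial $P$, Shkalikov and
Tumanov \cite{ST} described the curves along which the eigenvalues gather, the
limit spectral graph, and gave quantization formulas on them. The question comes
from the Orr--Sommerfeld equation. Shkalikov \cite{Sh} found its graph for
several classes of profiles and asked for which coefficients such a description
is possible. Related second order problems are treated in \cite{ESh,FHK}, and a
discrete analogue in \cite{Shap}. The known results on differential equations
rest on the Stokes geometry of a second order equation. From the third order on,
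Stokes lines cross and generate new ones \cite{BNR,AKSST}, and we know of no
general result asserting even the existence of a limit distribution. We prove that
the limit distribution exists for every problem \eqref{sys}, \eqref{bc} and always
lies on a graph.

The proof uses no Stokes lines. We expand $W$ in iterated integrals and deform the
cycles of integration. This plan is due to Simpson \cite{Si1,Si2}. He showed that
for a general pencil of holomorphic connections on a compact Riemann surface the
growth of the monodromy is governed by a polygon whose vertices are abelian
integrals; for second order equations see also \cite{Nik}. Simpson's theorem
concerns upper limits and generic turning points. Here we need all degenerations,
uniformity in $\lambda$ and lower bounds, and our deformation is different. Moving
all simplices by one flow, with Jacobians of exponential size, is an idea from the
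work of Kamimoto and Sauzin on convolutions \cite{KS}. We also borrow the relaxed
controls of Young \cite{Y}, and inequality \eqref{supp} resembles the support
property of Kontsevich and Soibelman \cite{KoSo}. The lower bound is modelled on
Cartwright's theorem on functions with a sinusoidal indicator. For finite
exponential sums, the counterpart of our result is the Beraha--Kahane--Weiss
theorem, see \cite{So}.

Let $r$ be the largest number of distinct eigenvalues of $A_0(z,\lambda)$. A {\it
turning point} is a point $z$ where there are fewer than $r$. Denote by
$\Sigma=\Sigma(\lambda)$ the set consisting of $\infty$, the finite ends of $\ell$,
the zeros of $q$ and the turning points.

\begin{Definition}
A point of $G$ is {\it ordinary} if in its neighbourhood the finite points of
$\Sigma(\lambda)$ are given by finitely many holomorphic functions with pairwise
distinct values.
\end{Definition}

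The turning points are the zeros of
$\det(\operatorname{tr}A_0^{\,i+j})_{i,j=0}^{r-1}$. So the finite part of $\Sigma$
is the zero set of a polynomial in $z$ with holomorphic coefficients. Passing to
its square-free part, we see that the points which are not ordinary form a
discrete subset of $G$. This subset is finite if the dependence on $\lambda$ is
polynomial.

For ordinary $\lambda$ put $X=\CC\setminus\Sigma$. The pairs $(z,\mu)$, where
$z\in X$ and $\mu$ is an eigenvalue of $A_0(z,\lambda)$, form an unramified
$r$-sheeted covering $\mathcal C$ of $X$, the {\it spectral curve}. We write
$\mu_1,\dots,\mu_r$ for the local branches and put $\mu_{ij}=\mu_i-\mu_j$. Two sheets
are {\it close} at $p\in\Sigma$ if $\mu_{ij}\,dz$ is integrable along a ray up to $p$.

\begin{Definition}
An {\it action} is the integral of $\mu\,dz$ over a route from $a$ to $b$ on
$\mathcal C$ which may, finitely many times, come to a point of $\Sigma$ on one
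sheet and return along the same arc on a close sheet. A {\it period} is an integer
combination of actions. An infinite end is replaced here by a sufficiently distant
point of its ray.
\end{Definition}

A set $E\subset(0,\infty)$ has {\it density zero} if the measure of $E\cap(0,\tau)$
is $o(\tau)$. Let $N(V,k)$ be the number of eigenvalues in $V\subset G$.

\begin{Theorem}
\label{T1}
There are a set $E$ of density zero and a locally finite measure $\mathfrak m$ on
$G$, without atoms, such that
\[
k^{-1}N(\,\cdot\,,k)\to\mathfrak m\quad\text{weakly as } k\to\infty,\ k\notin E .
\]
\end{Theorem}

We call $T=\operatorname{supp}\mathfrak m$ the {\it limit spectral graph}. A compact
set disjoint from $T$ contains $o(k)$ eigenvalues for $k\notin E$.

\begin{Theorem}
\label{T2}
In a neighbourhood of each ordinary point, $T$ is empty or is a finite union of
analytic arcs issuing from this point. For each arc there is a non-constant period
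$\omega(\lambda)$ such that
\[
\re\omega=0,\qquad d\mathfrak m=\frac{|d\omega|}{2\pi}\qquad\text{on the arc.}
\]
In particular, suppose that an open set $V\Subset G$ meets $T$ in a piece of this
arc with ends $\lambda'$, $\lambda''$, and that $\partial V$ contains no other points
of $T$. Then
\[
N(V,k)=\frac{k}{2\pi}\,|\omega(\lambda'')-\omega(\lambda')|+o(k),
\qquad k\to\infty,\ k\notin E .
\]
\end{Theorem}

Examples 4 and 5 show that neither the set $E$ nor the stray eigenvalues can be
excluded. The proof gives, locally, a finite list of candidates for $\omega$. It
does not tell which of them occur, and it does not locate individual eigenvalues.
On these two points \cite{ST} says more about its own equation.

We turn to the proofs. In Steps 1--3 both ends are finite and $\lambda$ is ordinary.

\step{Step 1. Forms on the spectral curve.}
Move $\ell$ slightly, so that it is smooth and meets $\Sigma$ only at its ends. Put
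$\varrho(z)=\dist(z,\Sigma\setminus\{\infty\})$. The metric $|dz|/\varrho$ is complete
on $X$. Surround the points $p\in\Sigma$ by small disjoint closed punctured discs
$D_p$, with coordinate $\zeta=z-p$ or $\zeta=1/z$. Over $D_p$ we have Puiseux
expansions
\[
\mu_i\,dz=\sum_\varkappa c_{i\varkappa}\zeta^{\varkappa}\,\frac{d\zeta}{\zeta},
\qquad \varrho\,|\mu_{ij}|\asymp|\zeta|^{\varkappa_{ij}}\quad(i\ne j).
\]
Two sheets are close exactly when $\varkappa_{ij}>0$, that is, when their terms with
$\varkappa\le0$ coincide. Put
$\phi_i=\sum_{\varkappa>0}c_{i\varkappa}\zeta^\varkappa/\varkappa$. Then
\begin{equation}
\label{close}
\begin{aligned}
|\phi_i-\phi_j|&\le C\varrho|\mu_{ij}| &&\text{for close sheets over }D_p,\\
\varrho|\mu_{ij}|&\ge c>0 &&\text{in all other cases with } i\ne j .
\end{aligned}
\end{equation}

Let $\mathcal C'$ be obtained from $\mathcal C$ by gluing close sheets over the discs.
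Over $D_a$ and $D_b$ all sheets are glued. Take a cut-off function $\chi$ equal to
$1$ on the discs and supported near them. The closed form
$\vartheta=\mu\,dz-d(\chi\phi)$ descends to $\mathcal C'$ and vanishes over $D_a$ and
$D_b$.

A {\it broken path} is a path in $\mathcal C'$ made of finitely many arcs of
$\mathcal C$. Let $a'\in D_a$ and $b'\in D_b$ be points of $\ell$ near its ends,
$\gamma_0$ the part of $\ell$ between them, and $c_0$ a lift of $\gamma_0$. For a
broken path $c$ from $a'$ to $b'$,
\begin{equation}
\label{breaks}
\int_c\mu\,dz=\int_c\vartheta+\phi(\text{end})-\phi(\text{start})
+\sum_{\rm breaks}(\phi_{\rm old}-\phi_{\rm new}).
\end{equation}
Thus $\int_c\vartheta$ is the action obtained by moving the ends and the breaks of
$c$ into $\Sigma$.

\begin{Lemma}
\label{L1}
There are smooth real $1$-forms $\alpha^1,\dots,\alpha^{\nu_0}$ on $\mathcal C$,
periods $\omega_0,\dots,\omega_{\nu_0}$ and a constant $C_0$, independent of $a',b'$,
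such that
\begin{equation}
\label{supp}
|\alpha^\nu_i-\alpha^\nu_j|\le C_0|\mu_{ij}|\quad\text{on }X,
\end{equation}
and for each broken path $c$ from $a'$ to $b'$ the numbers
$n_\nu=\int_{c-c_0}\alpha^\nu$ are integers and
$\int_c\vartheta=\omega_0+\sum n_\nu\omega_\nu$. When $\lambda$ varies near an ordinary
point, $\nu_0$ and $C_0$ can be kept fixed and the $\omega_\nu$ are holomorphic.
\end{Lemma}

\begin{proof}
The space $\mathcal C'$ is connected and retracts radially onto a finite complex.
Choose a basis of $H_1(\mathcal C',\mathbb Z)$ modulo torsion. Let $\omega_\nu$ be the
integrals of $\vartheta$ over it, and let $\omega_0=\int_{c_0}\vartheta$. Represent the
dual basis by maps $\mathcal C'\to\RR/\mathbb Z$ which are smooth on $\mathcal C$ and
independent of $|\zeta|$ over the discs. Let $\alpha^\nu$ be their differentials. Over
$D_p$ we have $|\alpha^\nu|\le C/\varrho$, and $\alpha_i^\nu=\alpha_j^\nu$ for close
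sheets. Together with \eqref{close} this gives \eqref{supp}.

Now let $\lambda$ vary near $\lambda_0$, and use $\zeta=z-p(\lambda)$. For $\zeta\ne0$
the $\mu_i$ are distinct and grow at most like a power of $1/|\zeta|$. So they are
meromorphic in $(\zeta^{1/r!},\lambda)$. Since $\mu_{ij}$ has no zeros with $\zeta\ne0$,
Hurwitz's theorem shows that it is a power of $\zeta$ times a holomorphic function
without zeros. Hence the $\varkappa_{ij}$ are constant and \eqref{close} is uniform.
Carry the forms $\alpha^\nu$ to $\mathcal C(\lambda)$ by lifting a diffeomorphism of
the sphere which is $C^1$-close to the identity, is the translation by
$p(\lambda)-p(\lambda_0)$ on each finite $D_p$, and is the identity on $D_\infty$.
Then \eqref{supp} is uniform too. Holomorphy of $\omega_\nu$ follows from
\eqref{breaks}, with the breaks placed at fixed values of $\zeta$.
\end{proof}

\step{Step 2. Paths with mixed sheets.}
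Each term of the expansion of $W$ corresponds to a path whose points are marked by
sheets. To obtain one compact family containing all such markings, we allow
mixtures of sheets.

Let $\mathcal Y$ be the set of measurable maps
$\sigma=(\sigma_1,\dots,\sigma_r):[0,1]\to[0,1]^r$ with $\sum\sigma_i=1$. It is
compact and metrizable in the weak-$*$ topology. Parametrize $\gamma_0$ by $[0,1]$.
For $u\in L^\infty([0,1],\CC^r)$ write $\sigma\cdot u=\sum\sigma_iu_i$ and put
\[
v_i=\gamma_0'+u_i-\int_0^1\sigma\cdot u,\qquad \gamma(s)=a'+\int_0^s\sigma\cdot v .
\]
The path $\gamma$ joins $a'$ to $b'$. We call $(\sigma,u)$ a {\it state} if $\gamma$
lies in $X$. Number the sheets at $a'$ and continue them along $\gamma$. For a
$1$-form $\beta$ on $\mathcal C$ define
\[
I[\beta]=\int_0^1\sum_i\sigma_i\,\beta_i(\gamma)[v_i]\,ds,
\]
and put
\[
g=I[\mu\,dz],\qquad I_\nu=I[\alpha^\nu]-\int_{c_0}\alpha^\nu .
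\]
The states form an open subset of $\mathcal Y\times L^\infty$. On it the quantities
$\gamma$, $g$, $I_\nu$, and their derivatives $\partial_w$ with respect to $u$ in a fixed
direction $w$, are continuous and locally Lipschitz in $u$. The derivative
$\partial_wg$ is complex linear in $w$.

The next lemma is the core of the proof. It says that $g$ can be moved, at a
proportional cost in the $I_\nu$, unless it is already near an action.

\begin{Lemma}
\label{L2}
There are a constant $C_1$ and, for each compact $K\subset X$, a constant $C_K$ with
the following property. For each state with $\gamma\subset K$ there exist $Q\ge0$ and
$w\in L^\infty$ such that
\begin{itemize}
\item[\rm(a)] $|\partial_w\gamma(s)|\le4\varrho(\gamma(s))$ and $\|w\|\le C_K(1+\|u\|)$;
\item[\rm(b)] $|\partial_wg|\ge Q/2$, and
$|\partial_{cw}I_\nu|\le(C_0+\frac12)|c|\,Q$ for all $c\in\CC$;
\item[\rm(c)] if $Q<1/C_1$, there are integers $n_\nu$ with
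\[
|I_\nu-n_\nu|\le C_1Q,\qquad
\Bigl|g-\omega_0-\sum n_\nu\omega_\nu\Bigr|\le C_1Q+\eta_0,
\]
where $\eta_0=\max_i|\phi_i(a')|+\max_i|\phi_i(b')|$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $V=1+\max\|v_i\|$. Let $\kappa>0$ be small, depending only on $K$. In particular,
$\kappa\le\frac12\min_K\varrho$, and each $|\mu_{ij}|$ changes by a factor of at most
$2$ within distance $\kappa$ of a point of $K$. Divide $[0,1]$ into
$N=\lceil V/\kappa\rceil+1$ equal intervals $H_1,\dots,H_N$. The path $\gamma$ has
length at most $\kappa$ on each of them. For $1\le l<N$ put $J_l=H_l\cup H_{l+1}$,
$z_l=\gamma(l/N)$ and $\varrho_l=\varrho(z_l)$. Let $m_{li}$ be the mean of $\sigma_i$
over $J_l$. Define
\[
Q_l=\varrho_l\sum_{i<j}m_{li}m_{lj}|\mu_{ij}(z_l)|,\qquad
w_i^l=\frac{\varrho_l}{|J_l|}\,{\bf 1}_{J_l}\sum_{j\ne i}m_{lj}e_{ij},\qquad
e_{ij}=\frac{\overline{\mu_{ij}(z_l)}}{|\mu_{ij}(z_l)|},
\]
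and put $Q=\sum Q_l$, $w=\sum w^l$.

Since $e_{ij}=-e_{ji}$, we have $\int\sigma\cdot w^l=0$. So $\partial_{w^l}v=w^l$, and
$\partial_{w^l}\gamma$ vanishes outside $J_l$. Moreover,
\[
|\partial_{w^l}\gamma|\le\int\sum_i\sigma_i|w_i^l|\le
q_l:=\varrho_l\sum_{i\ne j}m_{li}m_{lj}\le\varrho_l .
\]
Almost every point lies in at most two intervals $J_l$, and (a) follows.

Let $\beta$ be $\mu\,dz$ or $\alpha^\nu$, and let $|c|=1$. We have
\[
\partial_{cw^l}I[\beta]=\int_{J_l}\sum_i\sigma_i\,\beta_i(\gamma)[cw^l_i]
+\int_{J_l}\sum_i\sigma_i\,D\beta_i(\gamma)[c\,\partial_{w^l}\gamma,v_i].
\]
Replace $\gamma$ by $z_l$ in the first integral and discard the second. What remains
is
\[
\varrho_l\sum_{i<j}m_{li}m_{lj}\,(\beta_i-\beta_j)(z_l)[ce_{ij}].
\]
The error is at most $3\kappa q_l\max_K|D\beta|$. Since
$q_l\le2Q_l/\min_{K,\,i\ne j}|\mu_{ij}|$, the error is at most $Q_l/2$ for small
$\kappa$. The main term equals $Q_l$ when $\beta=\mu\,dz$ and $c=1$. By \eqref{supp} its
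modulus is at most $C_0Q_l$ when $\beta=\alpha^\nu$. This proves (b).

For (c), choose for each $l$ a sheet $i_l$ such that the mean of $\sigma_{i_l}$ over
$H_l$ is at least $1/r$. Let $\tilde c$ be the lift of $\gamma$ that uses the sheet
$i_l$ on $H_l$. Both $m_{l,i_l}$ and $m_{l,i_{l+1}}$ are at least $1/(2r)$, so
\begin{equation}
\label{jump}
\varrho_l\,|\mu_{i_li_{l+1}}(z_l)|\le4r^2Q_l .
\end{equation}
If $Q$ is small, \eqref{close} shows that $\tilde c$ changes sheets only over the
discs and only between close sheets. So $\tilde c$ is a broken path.

We compare $I[\beta]$ with $\int_{\tilde c}\beta$. As $\gamma'=\sigma\cdot v$, the
interval $H_l$ contributes $\int_{H_l}\sum_i\sigma_i(\beta_i-\beta_{i_l})[v_i]$ to their
difference. With $C=\max(1,C_0)$, its modulus is at most
\[
C\,\frac{2V}{N}\sum_i2m_{li}|\mu_{i\,i_l}(z_l)|\le
\frac{8rC\kappa\,Q_l}{\varrho_l}\le8rC\,Q_l .
\]
For $l=N$ use $J_{N-1}$ in the same way. Thus
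$|I[\beta]-\int_{\tilde c}\beta|\le16rC\,Q$, whatever $K$ is. By \eqref{close} and
\eqref{jump}, the sum over the breaks in \eqref{breaks} is also bounded by a fixed
multiple of $Q$. Lemma \ref{L1} now gives (c).
\end{proof}

\step{Step 3. Decomposition of the determinant.}
For a finite set $\Omega\subset\CC$, a number $L>0$ and an angle $\theta$, put
\[
S_\theta=\bigl\{t:\re(e^{i\theta}t)\le-L\bigr\}\cup
\bigl\{\omega-e^{-i\theta}y:\omega\in\Omega,\ y\ge0\bigr\}.
\]
We say that a function $F$, holomorphic for large $|k|$, is {\it subordinate} to
$(\Omega,L)$ if for every $\theta$ and every $\eps>0$ it is a finite sum
\begin{equation}
\label{dec}
F(k)=\sum_je^{kt_j}f_j(k),\qquad t_j\in S_\theta,\qquad f_j(k)=O(e^{\eps|k|}),
\end{equation}
with $f_j$ holomorphic for large $|k|$.

\begin{Lemma}
\label{L3}
For each $L$ there is a finite set $\Omega$ of periods such that
$\Delta(\lambda,\cdot)$ is subordinate to $(\Omega,L)$. Near an ordinary point,
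$\Omega$ is given by one finite family of holomorphic functions of $\lambda$.
\end{Lemma}

\begin{proof}
Let $R$ be a locally uniform bound for $\int_\ell\max_i|\mu_i|\,|dz|$. It is enough to
prove the assertion for the entries of $W$, with the extra property
$\re(e^{i\theta}t_j)\le R+1$. Indeed, $\Delta$ is a polynomial of degree at most $n$ in
these entries. Multiplying their decompositions, we obtain one for $\Delta$, with $L$
replaced by $L-n(R+1)$ and $\Omega$ by the set of sums of at most $n$ of its elements.

{\it The flow.} At $u=0$ we have $|g|\le R$ and $|I_\nu|\le2C_0R$. Put $\tau_1=L+R$ and
\[
N_0=2C_0R+(2C_0+2)\tau_1+2,\qquad
\Omega=\Bigl\{\omega_0+\sum n_\nu\omega_\nu:\ n_\nu\in\mathbb Z,\ |n_\nu|\le N_0\Bigr\}.
\]
By Lemma \ref{L1}, this set depends on $\lambda$ as required. Fix $\theta$ and
$0<\eps<1/5$. Take $a'$, $b'$ so near to $a$, $b$ that $\eta_0<\eps/4$ and the transfer
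matrices along the two discarded pieces of $\ell$ are $O(e^{\eps|k|})$.

Let $\mathcal V$ be the open set of states with $\dist(g,\Omega)>\eps/2$ and all
$|I_\nu|<N_0-1$. By (c), $Q\ge\eps/(4C_1)$ on $\mathcal V$. So at each state of
$\mathcal V$ the vector $\xi=w/\partial_wg$ satisfies
\begin{equation}
\label{field}
\begin{gathered}
\partial_\xi g=1,\qquad |\partial_{c\xi}I_\nu|\le(2C_0+2)|c|,\\
|\partial_\xi\gamma|\le C\varrho(\gamma),\qquad \|\xi\|\le C(d)\,(1+\|u\|).
\end{gathered}
\end{equation}
Here $d$ is the largest distance from $a'$ to a point of $\gamma$ in the metric
$|dz|/\varrho$, and $C(d)$ is nondecreasing. Double $C$ and replace $C(d)$ by
$2C(d+1)$. Then \eqref{field} also holds at all nearby states, for the same $w$
divided by the value of $\partial_wg$ at those states. The conditions \eqref{field}
are convex in $\xi$. A locally Lipschitz partition of unity on the metric space
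$\mathcal V$ therefore gives a continuous field $\xi(\sigma,u)$ which satisfies
\eqref{field} and is locally Lipschitz in $u$.

Let $\psi:\CC\to[0,1]$ be a Lipschitz function equal to $0$ within distance $\eps$ of
$\Omega$ and to $1$ beyond distance $2\eps$. For each $\sigma$ solve
\[
\frac{du}{d\tau}=-e^{-i\theta}\psi(g)\,\xi(\sigma,u),\qquad u(0)=0,\qquad
0\le\tau\le\tau_1,
\]
the right side being zero where $\psi(g)=0$. By \eqref{field}, $|I_\nu|\le N_0-2$ along
the solution, and $d$ grows at most linearly. Then $\|u\|$ and $\|du/d\tau\|$ are
bounded by Gronwall's inequality. Hence the solution exists up to $\tau_1$ and is
continuous in $(\tau,\sigma)$.

We have $dg/d\tau=-e^{-i\theta}\psi(g)$. So either $g$ comes within $2\eps$ of $\Omega$,
or it moves with unit speed all the time. In both cases it ends within $2\eps$ of
$S_\theta$.

The set $[0,\tau_1]\times\mathcal Y$ is compact, and the moments
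$\int_0^1s^j\sigma_i\,ds$ separate the points of $\mathcal Y$. By the
Stone--Weierstrass theorem, $u$ can be approximated in $L^1(ds)$, uniformly in
$(\tau,\sigma)$, by a polynomial in $\tau$, $s$ and finitely many moments which
vanishes at $\tau=0$. Replace $u$ by such a polynomial. The paths $\gamma$ then still
lie in $X$. The final values of $g$ lie within $3\eps$ of $S_\theta$ and satisfy
$\re(e^{i\theta}g)\le R+\eps$. The lifts of all the paths to the universal covering
$\widetilde X$ have common ends and lie in a compact set $\widetilde K$.

{\it The Jacobians.} Given sheets $i_0,\dots,i_m$ and points
$0=s_0\le s_1\le\dots\le s_{m+1}=1$, let $\sigma$ select the sheet $i_j$ on
$(s_j,s_{j+1})$. Put $z_j=\gamma(s_j)\in\widetilde X$. Then
\begin{equation}
\label{phase}
g=\sum_{j=0}^m\int_{z_j}^{z_{j+1}}\mu_{i_j}\,dz,\qquad
z_j-z_{j-1}=\int_{s_{j-1}}^{s_j}v_{i_{j-1}}\,ds .
\end{equation}
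The moments are polynomials in $s_1,\dots,s_m$ whose first partial derivatives are
bounded by $1$. Each $v_i-\gamma_0'$ is a fixed polynomial in $\tau$, $s$ and the
moments. So $v_i$ and $\partial v_i/\partial s_l$ are bounded independently of $m$, and
\[
\sum_{j=1}^m\Bigl|\frac{\partial(z_j-z_{j-1})}{\partial s_l}\Bigr|\le
2\max|v_i|+\max\Bigl|\frac{\partial v_i}{\partial s_l}\Bigr|\le C_* .
\]
Hadamard's inequality gives $|\det(\partial z_j/\partial s_l)|\le C_*^m$.

{\it The expansion.} On $\widetilde X$ the matrix $A_0$ is holomorphically similar to a
triangular one. To see this, clear a meromorphic eigenvector of poles and common
zeros, complete it to a holomorphic basis, and use induction. A further constant
diagonal conjugation makes the off-diagonal entries smaller than $\eps/(nC_*)$ on
$\widetilde K$. The system now has the matrix $k\mathcal D(z)+B(z,k)$, where
$\mathcal D$ is diagonal with entries among the $\mu_i$, and
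\[
|B_{ll'}|\le\eps|k|/(nC_*)+C\qquad\text{on }\widetilde K,\quad |k|\ge1 .
\]
Successive approximations express each entry of its transfer matrix along $\gamma_0$
as a sum, over $m\ge0$ and over at most $n^m$ sequences $l_0,\dots,l_m$, of the
integrals
\[
\int e^{kg(z_1,\dots,z_m)}\prod_{j=1}^mB_{l_jl_{j-1}}(z_j,k)\;
dz_1\wedge\dots\wedge dz_m .
\]
Here $g$ is given by \eqref{phase}, with $\mu_{i_j}=\mathcal D_{l_jl_j}$. The chain is
the image of the simplex under $z_j=\gamma_0(s_j)$, that is, our chain at $\tau=0$.

The integrand is a holomorphic $m$-form on $\widetilde X^m$, so it is closed. As $\tau$
varies, the faces of the simplex stay in the complex hypersurfaces $z_j=z_{j+1}$,
$0\le j\le m$, on which this form vanishes. By Stokes' theorem we may integrate over
the chain at $\tau=\tau_1$ instead.

Cover the final values of $g$ by finitely many discs of radius $4\eps$ with centres
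$t_j\in S_\theta$, $\re(e^{i\theta}t_j)\le R+1$. Split every simplex according to the
first disc that contains $g$. The coefficient of $e^{kt_j}$ so obtained is holomorphic
for $|k|>1$ and is bounded by
\[
e^{4\eps|k|}\sum_m\frac{n^mC_*^m}{m!}\Bigl(\frac{\eps|k|}{nC_*}+C\Bigr)^m
=O(e^{5\eps|k|}).
\]
Restoring the two discarded pieces of $\ell$, we get \eqref{dec} with $7\eps$ in place
of $\eps$.
\end{proof}

\step{Step 4. Regularity of growth.}
We use the following facts from \cite[Theorems 3.2.12, 3.2.13]{H}. A sequence of
subharmonic functions $U_j$ in a domain, locally uniformly bounded above, has a
subsequence which tends to $-\infty$ locally uniformly or converges in
$L^1_{\rm loc}$ to a subharmonic function $U$. In the second case, along the
subsequence,
\begin{itemize}
\item $\limsup\sup_KU_j\le\sup_KU$ for every compact set $K$;
\item $\limsup U_j=U$ almost everywhere;
\item $\int U_j\,d\nu\to\int U\,d\nu$ for every compactly supported positive measure
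$\nu$ with continuous logarithmic potential, in particular for length on a segment.
\end{itemize}

\begin{Lemma}
\label{L4}
Let $0<\beta<1$. There are $0<s_*\le1/4$ and $0<\delta<s_*^2$ such that in the domain
\[
\Pi=\bigl\{\delta<|k|<3,\ |\arg k|<(\pi+\beta)/2\bigr\}
\]
the harmonic measure of the slit $[1,2]$ is at least $3s$ on $[s,2s]$, for all
$s\in[s_*^2,s_*]$.
\end{Lemma}

\begin{proof}
Take first $\delta=0$. The map $k\mapsto k^{\pi/(\pi+\beta)}$ and Hopf's lemma show that
the harmonic measure is at least $ck^{\pi/(\pi+\beta)}$ for $0<k\le1$. The exponent is
less than $1$, so this is at least $4s$ on $[s,2s]$ when $s\le s_*$ and $s_*$ is small.
It remains to take $\delta$ small.
\end{proof}

\begin{Lemma}
\label{L5}
Let $F\not\equiv0$ be holomorphic for large $|k|$, of exponential type at most $R_1$,
and subordinate to $(\Omega,R_1+1)$. Then
\[
h:=\limsup_{k\to+\infty}k^{-1}\log|F(k)|=\re\omega
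\]
for some $\omega\in\Omega$ with $|\omega|\le R_1$. For each $\eta>0$, the set of $k>0$ with
$\log|F(k)|<(h-\eta)k$ has density zero.
\end{Lemma}

\begin{proof}
Divide $F$ by an entire function with the same large zeros. The quotient has the form
$k^me^{g_++g_-}$, with $g_+$ entire and $g_-$ holomorphic at infinity. Replacing $F$ by
$k^{-m}e^{-g_-}F$, we may assume that $F$ is entire.

By P\'olya's theorem \cite[Chapter I]{L}, there is a smallest compact convex set $K$
outside which $\widehat F(t)=\int_0^\infty F(k)e^{-kt}dk$ continues holomorphically. It
lies in the disc $|t|\le R_1$, its exposed points are singular points of $\widehat F$,
and
\[
F(k)=\frac1{2\pi i}\oint e^{kt}\widehat F(t)\,dt,\qquad
\limsup_{\tau\to+\infty}\frac{\log|F(\tau k)|}{\tau}=H(k):=\max_{t\in K}\re(kt).
\]

{\it The set $K$ is a polygon.} Take the Laplace integral along $\arg k=\theta$ and
insert \eqref{dec} for large $|k|$. Turning the ray of integration by angles up to
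$\pm\pi/2$, we continue the $j$th term to the exterior of the $\eps$-neighbourhood of
the ray $t_j-e^{-i\theta}[0,\infty)\subset S_\theta$. Since $\eps$ is arbitrary,
$\widehat F$ has a continuation $\widehat F_\theta$ to $\CC\setminus S_\theta$ from the
region where $\re(e^{i\theta}t)$ is large.

Suppose that an exposed point $t_0$ of $K$ is not in $\Omega$. Choose $\theta$ so that the
ray $t_0+e^{-i\theta}[0,\infty)$ misses $\Omega$ and goes into the open half-plane beyond
a line exposing $t_0$. This ray misses $S_\theta$, so $\widehat F_\theta$ continues
$\widehat F$ to $t_0$, which is impossible. Hence $K$ is a polygon, possibly degenerate,
with vertices in $\Omega$. This proves the first assertion.

{\it Continuation around a vertex.} Fix a vertex and a direction inside its normal
cone. Multiplying $F$ by an exponential and rotating $k$, we may suppose that the
vertex is $0$ and the direction is that of the positive axis. Choose $0<\beta<\pi/10$ so
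that $K\setminus\{0\}$ misses the sector $|\arg t|<\pi/2+3\beta$, and so that the lines
$e^{\pm i\beta}\RR$ contain no other point of $\Omega$. Then $\widehat F_{\beta}$ is
holomorphic in a small disc $|t|\le\eps_0$ slit along $\arg t=\pi-\beta$. In the above
sector it agrees there with $\widehat F$. Put
\[
f_+(k)=\frac1{2\pi i}\int e^{kt}\widehat F_\beta(t)\,dt .
\]
The contour comes from $|t|=\eps_0$ along $\arg t=-\pi-3\beta/4$, goes around $0$ on a
small circle, and returns to $|t|=\eps_0$ along $\arg t=\pi-5\beta/4$. Define $f_-$
symmetrically from $\widehat F_{-\beta}$. Both functions are entire. Shrinking the small
circle, we get
\[
|f_\pm(k)|\le e^{o(|k|)}\qquad\text{for }0\le\pm\arg k\le(\pi+\beta)/2 .
\]
The contours for $F$ and $f_\pm$ can be deformed so that they differ only in the set
$|t|\ge\eps_0$, $|\arg t|\ge\pi/2+2\beta$. Therefore
\[
F(k)-f_\pm(k)=O(e^{-c|k|})\qquad\text{for }|\arg k|\le\beta .
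\]

{\it Exclusion of deep minima.} Take $\Pi$ from Lemma \ref{L4}. For large $\tau$ put
\[
\Psi(k)=\frac1{2\pi i}\int_{\delta\tau/2}^{4\tau}\frac{f_+(y)-f_-(y)}{y-k}\,dy .
\]
The functions $f_+-\Psi$ above the real axis and $f_--\Psi$ below it join into one
function $f$ holomorphic in $\tau\Pi$. Bending the contour away from $k$ shows that
$\Psi$ is exponentially small in $\tau$ on $\tau\Pi$. So, with some $c_1>0$,
\[
|f|\le e^{o(\tau)}\ \text{ in }\tau\Pi,\qquad
|f-F|\le e^{-c_1\tau}\ \text{ on }(\delta\tau,3\tau).
\]

Fix $0<\eta<c_1$, and call $\tau$ {\it bad} if $|F|\le e^{-\eta\tau}$ on $[\tau,2\tau]$. If
$\tau$ is bad and large, the two constants theorem and Lemma \ref{L4} give
\[
|f|\le e^{-3s\eta\tau+o(\tau)}\quad\text{on }[s\tau,2s\tau],\qquad s_*^2\le s\le s_* .
\]
Hence $s\tau$ is bad as well, provided $\tau$ exceeds some $\tau_0$. Every positive number
not exceeding $s_*$ is a product of such factors $s$. So all points of
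$[\tau_0,s_*\tau]$ are bad. If there were arbitrarily large bad $\tau$, we would have
$|F(k)|\le e^{-\eta k}$ for all $k\ge\tau_0$, whereas $H(1)=0$. Thus for every small $\eta$
the bad $\tau$ form a bounded set.

{\it Conclusion.} Consider $U_\tau(k)=\tau^{-1}\log|F(\tau k)|$. Any limit function $U$ of
this family satisfies $U\le H$. In the open normal cone of a vertex $H$ is harmonic, so
there either $U\equiv H$ or $U<H$; the latter includes $U\equiv-\infty$. In the second
case, after the normalization above, $U$ has a negative maximum on $[1,2]$. This gives
arbitrarily large bad $\tau$, a contradiction. The cones fill the plane up to a null
set, so $U_\tau\to H$ in $L^1_{\rm loc}$.

Returning to the original $F$, we obtain $\int_1^2(U_\tau-H)\,dk\to0$, while
$U_\tau\le H+o(1)$ uniformly on $[1,2]$. Hence $U_\tau\to H$ in measure on $[1,2]$, which
is the second assertion.
\end{proof}

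\step{Step 5. Infinite ends.}
These reduce to finite ones.

\begin{Lemma}
\label{L6}
Each point of $G$ is the centre of a disc in which the problem with infinite ends has a
characteristic determinant $\Delta=O(e^{Ck})$ with the following property. There is a
problem \eqref{sys}, \eqref{bc} with finite ends and determinant $\Delta_1$ such that
\[
\limsup_{k\to+\infty}k^{-1}\log|\Delta-\Delta_1|<\limsup_{k\to+\infty}k^{-1}\log|\Delta|
\]
for each $\lambda$ with $\Delta(\lambda,\cdot)\not\equiv0$. The new ends may be any
sufficiently distant points of the rays.
\end{Lemma}

\begin{proof}
We describe one end; if there are two, they are treated simultaneously. Let $P_+$ and
$P_-$ be the spectral projections of $A_\infty$ for the right and left half-planes.
Choose holomorphic bases of their ranges in a small disc. Take $x_0$ so large that the
remainder in \eqref{inf} is small for $|x|\ge x_0$.

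Let $|k|\ge1$, $|\arg k|<\pi$, and let $y=kx$ be real, $y\ge y_0\ge|k|x_0$. Then
\eqref{inf} is a small perturbation of $dZ/dy=A_\infty Z$, holomorphic in $(\lambda,k)$.
The usual contraction argument for exponential dichotomies \cite{C} gives two facts.
First, decay is equivalent to a condition
\[
(P_+-\Theta P_-)Z=0\quad\text{at }y_0,\qquad\|\Theta\|\le1,
\]
with $\Theta$ holomorphic in $(\lambda,k)$. Second, the condition $P_+Z=0$ at $y_1>y_0$ is
equivalent to one of the same form, with an operator $\Theta_1$ such that
$\|\Theta-\Theta_1\|\le Ce^{-c(y_1-y_0)}$.

For real $k$ take $y_0=kx_0$. The decay condition becomes a boundary condition at the
finite point $x_0$. The resulting determinant $\Delta_0$ is $O(e^{Ck})$ and is analytic in
$k$. We claim that there is $M$, uniform in the disc, such that
\begin{equation}
\label{low}
\limsup_{k\to+\infty}k^{-1}\log|\Delta_0(\lambda,k)|\ge-M
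\quad\text{unless }\Delta_0(\lambda,\cdot)\equiv0 .
\end{equation}

Take $\Pi$ from Lemma \ref{L4} with $\beta=1/2$. For $\tau\ge\tau_0=1/\delta$, imposing the
decay condition at $y_0=3\tau x_0$ gives a determinant $\Delta^\tau$ holomorphic in
$k\in\tau\Pi$. The point $x=y_0/k$ is joined to $x_0$ by a path of bounded length in
$|x|\ge x_0$. Hence $|\Delta^\tau|\le e^{C\tau}$. For real $k$ the two boundary conditions
are equivalent, so $\Delta^\tau$ and $\Delta_0$ differ by a factor of modulus between
$e^{-C\tau}$ and $e^{C\tau}$. If $|\Delta_0|\le e^{-M'\tau}$ on $[\tau,2\tau]$, the two
constants theorem now gives
\[
|\Delta_0|\le e^{-3M's_*\tau+C'\tau}\le e^{-2M's_*\tau}
\quad\text{on }[s_*\tau,2s_*\tau],
\]
provided $M'\ge M:=C'/s_*$. If the inequality in \eqref{low} fails, we may start with
$M'=M$ and $\tau=s_*^{-j}\tau_0$ for any large $j$. After $j$ steps,
$|\Delta_0|\le\exp(-2^jM\tau_0)$ on $[\tau_0,2\tau_0]$. So $\Delta_0(\lambda,\cdot)\equiv0$,
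and \eqref{low} is proved.

Take $y_1=kx_1$ with $x_1$ so large that replacing $\Theta$ by $\Theta_1$ changes
$\Delta_0$ by $O(e^{-(M+1)k})$. Call the result $\Delta_0'$. Let $\Delta_1$ be the
determinant of the problem with the condition $P_+Z(x_1)=0$. Then $\Delta_1=D\Delta_0'$.
Here $D$ is the product, over the infinite ends, of the determinants of the invertible
maps
\[
\operatorname{ran}P_+\ni Z(x_0)\mapsto P_+Z(x_1).
\]
If the initial end was moved, $D$ also contains a factor
$\exp\int\operatorname{tr}A\,dz$ and a nonzero constant.

We have $D\ne0$ and $D=O(e^{C''k})$. Moreover, $k^{-1}\log|D|$ has a finite limit. This
follows from Liouville's formula, because at each $x>x_0$ the transported subspace
$\operatorname{ran}P_+$ tends, as $k\to\infty$, to the unstable spectral subspace of the
leading matrix at $x$. By \eqref{low}, $\Delta=D\Delta_0$ has the required property.
\end{proof}

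\step{Step 6. Proof of Theorems \ref{T1} and \ref{T2}.}
Let $G_0$ be a small disc about any point of $G$, and put
$U_k=k^{-1}\log|\Delta(\cdot,k)|$. These functions are subharmonic, or identically
$-\infty$, and are uniformly bounded above in $G_0$. If $\nabla^2$ is the Laplacian, then
\[
k^{-1}N(\,\cdot\,,k)=\frac1{2\pi}\nabla^2U_k .
\]
By our standing assumption, $\Delta(\lambda,\cdot)\equiv0$ only for a discrete set of
$\lambda$. For finite ends, Gronwall's inequality bounds the exponential type in $k$
uniformly in $G_0$. So Lemmas \ref{L3}, \ref{L5} and \ref{L6} show that for all
$\lambda\in G_0$ outside a discrete set,
\[
h(\lambda):=\limsup_{k\to\infty}U_k(\lambda)\ge-R_1,
\]
and $U_k(\lambda)<h(\lambda)-\eta$ only on a set of $k$ of density zero, for each $\eta>0$.

Choose points $\lambda_j$ such that the pairs $(\lambda_j,h(\lambda_j))$ are dense in the
graph of $h$. Do this for countably many discs covering $G$. Given countably many sets
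of density zero, there is one set of density zero containing each of them up to a
bounded part. Hence there is a set $E$ of density zero such that
$U_k(\lambda_j)\to h(\lambda_j)$ for all $j$ and all the discs, as $k\to\infty$, $k\notin E$.

Any sequence $k\to\infty$ outside $E$ has a subsequence along which $U_k$ converges in
$L^1_{\rm loc}(G_0)$ to a subharmonic function $\Phi$. We have $\Phi\le h$ almost
everywhere and $\Phi(\lambda_j)\ge h(\lambda_j)$. By upper semicontinuity, $\Phi\ge h$
wherever $h$ is defined. So $\Phi=h$ almost everywhere, and the limit does not depend on
the sequence. Thus $k^{-1}N(\cdot,k)\to\mathfrak m=\nabla^2\Phi/2\pi$. This measure has no
atoms, since $\Phi\ge-R_1$. Theorem \ref{T1} is proved.

Now let the centre of $G_0$ be ordinary. If there are infinite ends, choose the new ends
in Lemma \ref{L6} outside $\Sigma$, so that the centre remains ordinary. By Lemmas
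\ref{L3} and \ref{L5}, after shrinking $G_0$ there are finitely many holomorphic periods
$\omega_j$, with distinct real parts $h_j$, such that at almost every point $\Phi$ equals
one of the $h_j$. After a further shrinking, the sets $\{h_i=h_j\}$ form finitely many
analytic arcs issuing from the centre. They divide $G_0$ into sectors, in each of which
the $h_j$ are strictly ordered.

A subharmonic function belongs to $W^{1,1}_{\rm loc}$, so it is absolutely continuous on
almost all lines of any given direction. Therefore $\Phi$ cannot pass from one $h_j$ to
another inside a sector, and it equals a single $h_j$ there. For the same reason, if
$\Phi=h_i$ on one side of an arc and $\Phi=h_j$ on the other, then $h_i=h_j$ on the arc.

If $i=j$, the arc carries no mass. Otherwise put $\omega=\omega_i-\omega_j$. On the arc,
$\re\omega=0$, and the density of $\nabla^2\Phi$ with respect to length is the jump of the
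normal derivative. This jump is nonnegative, so it equals $|\omega'|$. The centre carries
no mass. If $G_0$ is small, $\omega'\ne0$ on the arc away from the centre, so $\im\omega$
is monotone along it. This gives the counting formula and proves
Theorem \ref{T2}.\qed

\bigskip
{\Large\bf\noindent Examples}
\bigskip

{\bf Example 1.} {\it Sturm--Liouville problems.}
For $y''=k^2P(z,\lambda)y$ take $Y=(y,y'/k)$. If $P$ is a polynomial, our hypothesis at
an infinite end says that $\lambda$ is not exceptional in the sense of \cite{ST}. The
three types of curves found there correspond to $\omega=2\int\sqrt P\,dz$, taken between
the two ends, between an end and a turning point, or between two turning points. With
the same substitution, Theorems \ref{T1} and \ref{T2} apply on a finite interval to any
rational matrix potential, with any crossings of its eigenvalues and any linear boundary
conditions.

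\bigskip
{\bf Example 2.} {\it Failure of the Weyl law in every even order.}
Consider on the real axis the problem
\[
\Bigl(-\frac ik\frac d{dz}\Bigr)^{2m}y+P(z)y=\lambda y,\qquad
P(z)=cz^{2d}+\dots,\quad d\ge1,\quad c\notin(-\infty,0],
\]
where $P$ is a complex polynomial. At both ends \eqref{inf} holds with $m_0=1+d/m$, and
each end gives $m$ conditions. The eigenvalues lie in a half-plane, so the standing
assumption holds with $G=\CC$. Hence the limit distribution exists and is carried by
analytic arcs, which can accumulate only at finitely many points of $\CC$.

The Weyl law would instead give the image of $dz\,d\xi/2\pi$ under the map
$(z,\xi)\mapsto\xi^{2m}+P(z)$. This measure is absolutely continuous unless $\im P$ is
constant on $\RR$. Apart from that case, the Weyl law thus fails in every open set that
meets the range of the symbol. Compare \cite{Ha}, where small random perturbations are
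shown to restore it.

\bigskip
{\bf Example 3.} {\it Equations of hydrodynamic stability.}
The Orr--Sommerfeld equation
\[
\Bigl(\frac{d^2}{dz^2}-\alpha^2\Bigr)^2y=ik^2\bigl[(U-\lambda)w-U''y\bigr],
\qquad w=y''-\alpha^2y,
\]
takes the form \eqref{sys} for $Y=(y,y',w,w'/k)$. Its leading matrix has a double
eigenvalue $0$ for all $z$, which our hypotheses allow. In a channel the theorems apply
to every rational profile $U$ without poles in the closed channel. Taking $e^{iz}$ or
$e^z$ as the variable, we also cover profiles such as $\sin z$ and $\tanh z$.

\bigskip
{\bf Example 4.} {\it The set $E$ is needed.}
On $[0,1]$ consider
\[
y_1'=iky_1,\quad y_2'=k\lambda y_2,\qquad y_1(0)=y_2(0),\quad y_2(1)=y_1(0)-y_1(1).
\]
The eigenvalues are the roots of $e^{k\lambda}=1-e^{ik}$. So $T$ is the imaginary axis and
$d\mathfrak m=|d\lambda|/2\pi$. However, for $k=2\pi j$ there are no eigenvalues at all.
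For $k=2\pi j+e^{-2\pi js}$ with $s>0$, they approach the line $\re\lambda=-s$ as
$j\to\infty$.

\bigskip
{\bf Example 5.} {\it Accumulation points need not lie on curves.}
The problem
\[
y_1'=iky_1,\quad y_2'=i\sqrt2\,ky_2,\qquad y_1(0)=y_2(0),\quad
y_1(1)+y_2(1)=\lambda y_1(0)
\]
has the single eigenvalue $e^{ik}+e^{i\sqrt2k}$, so $T$ is empty. This eigenvalue visits
each nonempty open subset of the disc $|\lambda|<2$ for a set of $k$ of positive density.
For general systems, therefore, the graph has to be defined through the limit measure,
and not through the accumulation points of the spectrum as in \cite{ST}.

\begin{thebibliography}{99}

\bibitem{AKSST}
T.~Aoki, T.~Kawai, S.~Sasaki, A.~Shudo and Y.~Takei. {\it Virtual turning points and
bifurcation of Stokes curves for higher order ordinary differential equations.}
arXiv:math-ph/0409005.

\bibitem{BNR}
H.\,L.~Berk, W.\,M.~Nevins and K.\,V.~Roberts. {\it New Stokes' line in WKB theory.}
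J. Math. Phys., {\bf 23} (1982), 988--1002.

\bibitem{C}
W.\,A.~Coppel. {\it Dichotomies in Stability Theory.} Lecture Notes in Math. 629
(Springer, 1978).

\bibitem{ESh}
A.\,I.~Esina and A.\,I.~Shafarevich. {\it Quantization conditions on Riemannian surfaces
and the semiclassical spectrum of the Schr\"odinger operator with complex potential.}
Math. Notes, {\bf 88}:2 (2010).

\bibitem{FHK}
S.~Fujii\'e, N.~Hatzizisis and S.~Kamvissis. {\it Semiclassical WKB problem for the
non-self-adjoint Dirac operator.} arXiv:2603.09204.

\bibitem{Ha}
M.~Hager. {\it Instabilit\'e spectrale semiclassique d'op\'erateurs non-autoadjoints II.}
Ann. Henri Poincar\'e, {\bf 7} (2006), 1035--1064.

\bibitem{H}
L.~H\"ormander. {\it Notions of Convexity.} (Birkh\"auser, 1994).

\bibitem{KS}
S.~Kamimoto and D.~Sauzin. {\it Iterated convolutions and endless Riemann surfaces.}
arXiv:1610.05453.

\bibitem{KoSo}
M.~Kontsevich and Y.~Soibelman. {\it Stability structures, motivic Donaldson--Thomas
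invariants and cluster transformations.} arXiv:0811.2435.

\bibitem{L}
B.\,Ya.~Levin. {\it Distribution of Zeros of Entire Functions.} (Amer. Math. Soc., 1980).

\bibitem{Nik}
N.~Nikolaev. {\it Geometry and resurgence of WKB solutions of Schr\"odinger equations.}
arXiv:2410.17224.

\bibitem{Shap}
B.~Shapiro. {\it The enigma of locally Toeplitz matrices. I. Discrete Schr\"odinger
operators with complex potential.} arXiv:2611.09301.

\bibitem{Sh}
A.\,A.~Shkalikov. {\it Spectral portraits of the Orr--Sommerfeld operator with large
Reynolds numbers.} J. Math. Sci., {\bf 124}:6 (2004), 5417--5441.

\bibitem{ST}
A.\,A.~Shkalikov and S.\,N.~Tumanov. {\it The limit spectral graph in the semi-classical
approximation for the Sturm--Liouville problem with a complex polynomial potential.}
arXiv:1603.08905; see also Dokl. Math., {\bf 92}:3 (2015).

\bibitem{Si1}
C.~Simpson. {\it Asymptotic Behavior of Monodromy.} Lecture Notes in Math. 1502
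(Springer, 1991).

\bibitem{Si2}
C.~Simpson. {\it Asymptotics for general connections at infinity.} arXiv:math/0311531.

\bibitem{So}
A.\,D.~Sokal. {\it Chromatic roots are dense in the whole complex plane.}
Combin. Probab. Comput., {\bf 13} (2004), 221--261.

\bibitem{Y}
L.\,C.~Young. {\it Lectures on the Calculus of Variations and Optimal Control Theory.}
(Saunders, 1969).

\end{thebibliography}
\end{document}
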